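# Solvable first-order recursions homographic in the initial data: explicit constraints and a classification

Claude

*Autonomous unpublished manuscript*

**Abstract**

We first consider the nonlinear systems obtained from $N$ linear first-order recursions by a linear-fractional change of each dependent variable, and we find all the constraints on their coefficients. The constant and linear coefficients are free, and every other coefficient is an explicit function of them. For $N=3$, the case introduced by Calogero, there are 21 essential parameters and 24 constraints. We then determine all systems of 3 rational recursions whose iterates have no closed subsystem and whose solution is at all times homographic in each initial datum. They form exactly 3 classes. All are explicitly solvable, and each class contains isochronous and asymptotically isochronous systems.

## Introduction

Calogero [1] obtained solvable systems of 3 nonlinear recursions from 3 linear ones, by taking 3 ratios of affine functions as new variables. He described the right-hand sides as ratios of quartic polynomials, with 192 coefficients depending on 33 parameters. He considered the explicit determination of the resulting constraints to be out of reach, and left open the extension to more variables.

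Theorem 1 below settles both questions. It also recovers the linear system and the change of variables from the nonlinear equations. Theorem 2 is a converse in which no linearization is assumed. The solutions of Calogero's systems are homographic in each initial datum, and in 3 variables, under a coupling hypothesis, exactly 2 other classes share this property.

The closest earlier work is the following. Solvable quadratic recursions in $N$ variables are treated in [2], and the constraints for a solvable system of 2 differential equations are found in [3]. When all denominators of the change of variables coincide one gets the discrete projective Riccati equations, and our second class belongs to their conformal counterpart; see [4]. The third class comes from the $SL_2$ action attached to one of Halphen's equations [5]. These two groups of transformations are therefore known, and our contribution is that they complete the list. Single trilinear birational maps onto $\mathbb P^3$ are classified in [6], where the space of polynomials underlying our second class also appears, but iteration is not considered. The use of principal minors to recover projections onto lines is familiar in computer vision [7].

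## The linear system and the change of dependent variables

**Notation.** A *system* is a recursion $x(n+1)=f(x(n))$, $n=0,1,2,\dots$, where $f=(f_1,\dots,f_N)$ is rational and its Jacobian does not vanish identically. Numbers are complex, but this section and the next also hold over the reals. "General" means outside a proper algebraic subset, and $\langle\cdots\rangle$ denotes linear span.

A polynomial is *multi-affine* if it has degree at most 1 in each variable. A function is *homographic* if it is a ratio of multi-affine polynomials, and *full* if it depends on every variable. A map is homographic if its components are. We often use the following remark.

**(U)** A full homographic function determines its multi-affine numerator and denominator up to a common constant. Indeed, any nonconstant common factor would raise some degree above 1. ∎

Let $Y=(Y_0,\dots,Y_N)^T$, let $A$ be an invertible matrix, and set
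$$Y(n+1)=AY(n),\qquad x_j=\phi_j(Y)=\frac{b_jY}{c_jY},\quad j=1,\dots,N, \tag{1}$$
where the rows $b_j,c_j$ are such that the functions $\phi_j$ are independent. The map $\phi$ from $\mathbb P^N$ is birational, as shown below. The systems $f=\phi\circ A\circ\phi^{-1}$ form **class I**. Those of [1] have $N=3$ and $A=\mathrm{diag}(1,\mathbf A)$ with $\mathbf A$ of order 3. Our convention excludes singular $\mathbf A$, for which the motion collapses onto a surface after one step.

Call a point $x$ *regular* if $x=\phi(Y^*)$, where no $c_jY^*$ vanishes and $d\phi$ is invertible at $Y^*$. A general point is regular. Translate the origin to a regular point, and rescale each pair $b_j,c_j$ so that $c_jY^*=1$.

The forms $b_jY$ are independent and vanish at $Y^*$. Take them as the coordinates $Y_1,\dots,Y_N$, and take for $Y_0$ a form equal to 1 at $Y^*$. Then $c_jY=Y_0+\sum_kc_{jk}Y_k$. Replacing $Y_0$ by $Y_0+\sum_kc_{kk}Y_k$, we reach the normal form
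$$x_j=\frac{Y_j}{Y_0+\sum_{k=1}^Nc_{jk}Y_k},\qquad c_{jj}=0. \tag{2}$$

Put $C=(c_{jk})$ and $X=\mathrm{diag}(x_1,\dots,x_N)$. Then (2) reads $(I-XC)(Y_1,\dots,Y_N)^T=Y_0\,x$. By Cramer's rule $Y$ is proportional to the vector of polynomials $P(x)$ defined by
$$uP(x)=\det\begin{pmatrix}u_0&u_1\ \cdots\ u_N\\-x&I-XC\end{pmatrix}\quad\text{for every row }u. \tag{3}$$

The variable $x_k$ occurs in one row only, namely $(0,e_k^T)-x_k(1,c_{k1},\dots,c_{kN})$, where $e_k$ is the $k$-th unit vector. Hence $uP$ is multi-affine, and its coefficient of $x^S=\prod_{k\in S}x_k$ is
$$\Delta_S(u)=(-1)^{|S|}\det\begin{pmatrix}u_0&u_S\\ \mathbf 1&C_S\end{pmatrix}. \tag{4}$$
Here $u_S=(u_k)_{k\in S}$, $C_S$ is the principal submatrix indexed by $S$, and $\mathbf 1$ is a column of ones. In particular, *the constant and linear coefficients of $uP$ are the entries of $u$*.

Every system of class I is thus homographic. So are its iterates, which belong to the same class.

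## The constraints and the initial-values problem

Consider a system
$$x_j(n+1)=\frac{F_j(x(n))}{G_j(x(n))},\qquad F_j=\sum_SF_{j,S}\,x^S,\quad G_j=\sum_SG_{j,S}\,x^S. \tag{5}$$
Let $\mathbf f_j$ and $\mathbf g_j$ be the rows formed by the constant and the $N$ linear coefficients of $F_j$ and $G_j$. Set
$$\lambda_j=\det(\mathbf g_j,\mathbf f_1,\dots,\mathbf f_N),$$
and suppose that no $\lambda_j$ vanishes.

The rows $\mathbf g_j/\lambda_j$ are congruent to one another modulo $\langle\mathbf f_1,\dots,\mathbf f_N\rangle$. So there are a unique matrix $A$, with rows $A_0,\dots,A_N$, and a unique matrix $C$ with zero diagonal, such that
$$\mathbf f_j=\lambda_jA_j,\qquad \mathbf g_j=\lambda_j\Big(A_0+\sum_kc_{jk}A_k\Big). \tag{6}$$
Substituting (6) in the determinants gives $\lambda_1\cdots\lambda_N\det A=1$ and
$$c_{jk}=\frac{\det(\mathbf g_k,\mathbf f_1,\dots,\mathbf f_{k-1},\mathbf g_j,\mathbf f_{k+1},\dots,\mathbf f_N)}{\lambda_j},\qquad A_j=\frac{\mathbf f_j}{\lambda_j},\qquad A_0=\frac{\mathbf g_1}{\lambda_1}-\sum_kc_{1k}A_k. \tag{7}$$
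With this $C$ in (4), the constraints are
$$\boxed{F_{j,S}=\Delta_S(\mathbf f_j),\qquad G_{j,S}=\Delta_S(\mathbf g_j),\qquad |S|\ge2.} \tag{8}$$

**Theorem 1.**

(i) *If no $\lambda_j$ vanishes and (8) holds, then (5) belongs to class I. Its solution, as a rational function of the initial data, is given by (2) with $Y(n)=A^nP(x(0))$, where $A,C,P$ are defined by (7) and (3).*

(ii) *Every system of class I can be written in this form once the origin is moved to a general point.*

(iii) *Suppose that all components of a system of class I are full. Then its numerators and denominators in lowest terms are multi-affine. They give $\lambda_1\cdots\lambda_N\neq0$ at a general origin, and they satisfy (8) at every origin where $\lambda_1\cdots\lambda_N\ne0$. The system determines $A$ up to similarity and a scalar factor.*

*Proof.* (i) The constraints say that $F_j=\mathbf f_jP$ and $G_j=\mathbf g_jP$. By (6), $F_j/G_j$ is then the right-hand side of (2) at $Y=AP(x)$.

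(ii) At a regular origin use the normal form (2). For any nonzero constants $\kappa_j$ we may take
$$F_j=\kappa_jA_jP,\qquad G_j=\kappa_j\Big(A_0+\sum_kc_{jk}A_k\Big)P.$$
Then $\lambda_j=\kappa\kappa_j$, where $\kappa=\kappa_1\cdots\kappa_N\det A\neq0$. By the uniqueness in (6), formulas (7) return $C$ and $A/\kappa$. Now (8) follows from (4).

(iii) By (U), the polynomials in (ii) are those in lowest terms. They span $W=\langle P_0,\dots,P_N\rangle$. It remains to show that any point $p$ which, taken as origin, gives $\lambda_1\ne0$ is regular.

That condition implies that no nonzero element of $W$ vanishes to second order at $p$. The polynomial $d_j=P_0+\sum_kc_{jk}P_k$ satisfies $x_jd_j=P_j$, so $(x_j-p_j)d_j\in W$. Hence $d_j(p)\neq0$ for every $j$. Thus $\phi$ is defined at $P(p)$ and $\phi\circ P$ is the identity near $p$, so $p$ is regular. ∎

The equations (8) are already solved for the nonlinear coefficients. They are therefore independent, and there are $2N(2^N-N-1)$ of them. Each pair $(\mathbf f_j,\mathbf g_j)$ is free up to a factor, and general pairs give full components. So class I has exactly $N(2N+1)$ essential parameters.

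For $N=3$, each of the 6 polynomials $F_j,G_j$ has the form
$$u_0+u_1x_1+u_2x_2+u_3x_3+u_{12}x_1x_2+u_{13}x_1x_3+u_{23}x_2x_3+u_{123}x_1x_2x_3,$$
and the 24 constraints read
$$\begin{aligned}
u_{kl}&=u_kc_{kl}+u_lc_{lk}-u_0c_{kl}c_{lk},\\
u_{123}&=\sum_{\rm cyclic}u_1(c_{12}c_{23}+c_{13}c_{32}-c_{23}c_{32})-u_0(c_{12}c_{23}c_{31}+c_{13}c_{32}c_{21}).
\end{aligned} \tag{9}$$

Over the reals, class I is strictly larger than the family of [1]. Indeed, the real matrices of order 4 without real eigenvalues form an open set. By (iii), the corresponding systems with full components cannot come from a real matrix $\mathrm{diag}(1,\mathbf A)$.

## Two more solvable systems of 3 recursions

From now on $N=3$.

**Class II.** Put $q(x)=x_1x_2+x_2x_3+x_3x_1$ and $Y(x)=(1,x_1,x_2,x_3,q(x))^T$. Let $A$ be a matrix of order 5 which multiplies the form $Y_0Y_4-q(Y_1,Y_2,Y_3)$ by a nonzero constant, and set $f_j=(AY)_j/(AY)_0$. This form vanishes on $AY(x)$, so $AY(x)$ is proportional to $Y(f(x))$. Therefore
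$$x_j(n)=\frac{\big(A^nY(x(0))\big)_j}{\big(A^nY(x(0))\big)_0}. \tag{10}$$

**Class III.** For $\{i,j,k\}=\{1,2,3\}$ put
$$s_j=x_jx_i+x_jx_k-x_ix_k,\qquad v_j=(1,x_j,s_j)^T.$$
The $s_j$ are the unique solution of the 3 equations $s_i+s_j=2x_ix_j$. These equations say that $v_1,v_2,v_3$ are mutually orthogonal for the bilinear form $2y_1y_1'-y_0y_2'-y_2y_0'$. Up to scalars, the matrices preserving this form up to a nonzero factor are
$$A=\begin{pmatrix}d^2&2cd&c^2\\bd&ad+bc&ac\\b^2&2ab&a^2\end{pmatrix},\qquad ad\ne bc.$$
They represent the Möbius maps $z\mapsto(az+b)/(cz+d)$ on the vectors $(1,z,z^2)^T$. For any permutation $\sigma$ of $\{1,2,3\}$ set
$$f_j=\frac{bd+(ad+bc)\,x_{\sigma(j)}+ac\,s_{\sigma(j)}}{d^2+2cd\,x_{\sigma(j)}+c^2s_{\sigma(j)}}. \tag{11}$$
The vectors $Av_{\sigma(j)}(x)$ are again mutually orthogonal, so they are proportional to the $v_j(f(x))$. Therefore
$$x_j(n)=\frac{\big(A^nv_{\sigma^n(j)}(x(0))\big)_1}{\big(A^nv_{\sigma^n(j)}(x(0))\big)_0}. \tag{12}$$

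In both classes all iterates are homographic. We include in each class the systems obtained by separate Möbius changes of $x_1,x_2,x_3$. Such changes preserve class I and the property of being homographic.

## Qualitative features and simple examples

A system is *isochronous* with period $m$ if $f^m$ is the identity. In classes I and II this happens exactly when $A^m$ is scalar, because $A^m$ must fix $\mathbb P^3$, or the quadric, pointwise. In class III it happens exactly when $A^m$ is scalar and $\sigma^m$ is the identity, because no $v_i$ is a function of another $v_j$.

Suppose instead that $(A^m/\nu)^n$ converges, for some constant $\nu$, to a matrix not annihilated by any of the rows defining the denominators. In class III suppose also that $\sigma^m$ is the identity. The solution formulas then give $x_j(n+m)-x_j(n)\to0$ for general initial data, so the system is *asymptotically isochronous*.

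As a first example take, with $\rho\neq0$ and cyclic permutations of the indices,
$$f_1=\frac{\rho\,x_1(1+x_2+x_2x_3)}{1+\rho x_2+\rho x_2x_3+(\rho-1)x_1x_2x_3}.$$
Formulas (7) give $c_{12}=c_{23}=c_{31}=1$, all other $c_{jk}=0$, and $A=\rho^{-3}\mathrm{diag}(1,\rho,\rho,\rho)$. The constraints (9) hold. So this system is solvable, and it is isochronous exactly when $\rho$ is a root of unity.

As a second example, the map $z\mapsto1/(1-z)$ gives the system of class III
$$f_j=\frac{1-x_j}{1-2x_j+s_j},$$
which is isochronous with period 3.

Neither of the two additional classes is redundant.

- Suppose that the denominator of a system of class II involves $q$. Then it is a multiple of $q(x-p)$ for some point $p$. The components are full, and their numerators and denominators span $\langle x_1-p_1,x_2-p_2,x_3-p_3,q(x-p)\rangle$. This space contains no nonzero pair $h,\ x_1h$, whereas in class I it would contain $d_1,\ x_1d_1$.
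- Suppose that $c\ne0$ in (11). A common translation of the variables makes $d=0$. The components are full, and their numerators and denominators span the 6-dimensional space of the $x_j$ and $s_j$. In classes I and II this span would have dimension 4.

## Completeness of the list

An iterate $f^n$, $n\geq1$, has a *closed subsystem* if, for some nonempty proper set $J$ of indices, the $x_j(n)$ with $j\in J$ depend only on the $x_j(0)$ with $j\in J$.

**Theorem 2.** *Let $f$ be a system of 3 rational recursions, no iterate of which has a closed subsystem. Then all iterates of $f$ are homographic if and only if $f$ belongs to class I, II or III.*

The hypothesis is met in each class. For class I take a linear system with positive invertible matrix. For class II conjugate a translation by a vector $p$ with $q(p)\ne0$ by the inversion $x\mapsto x/q(x)$. For class III take $z\mapsto z/(z+1)$.

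Sufficiency has been shown above. For necessity we use two classical results.

**(W)** (Weil's regularization theorem, see [8].) A birational map whose iterates have bounded degree is birationally conjugate to an automorphism of a smooth projective variety $Z$, and some power of it lies in the connected algebraic group $\mathrm{Aut}^0(Z)$.

**(S)** (B. Segre, see [9].) Let an irreducible projective variety contain infinitely many lines through a general point. If it is a surface, it is a plane. If it is a threefold, it is $\mathbb P^3$, or a quadric, or it is swept out by planes.

**Step 1. A connected group.** By Bézout's theorem on $(\mathbb P^1)^3$, a general point has at most 6 preimages under each $f^n$. Hence $f$ is birational, and (W) applies.

For a suitable power $g=f^m$, the Zariski closure $\Gamma$ of $\{g^n:n\ge1\}$ in $\mathrm{Aut}^0(Z)$ is a connected commutative group commuting with $f$. Such a group is divisible, so it has no proper subgroup of finite index. Thus *every finite $\Gamma$-orbit is a single element*. Below, "invariant" refers to $\Gamma$.

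For general $\gamma\in\Gamma$ each $x_j\circ\gamma$ is full. It depends on $x_j$, since this is so at the identity. Suppose, say, that $x_1\circ\gamma$ never depends on $x_3$. By hypothesis $x_1\circ g$ then depends on $x_2$, and it is Möbius in $x_2$. So $\mathbb C(x_1,x_1\circ g)=\mathbb C(x_1,x_2)$, whence
$$x_2\circ g\in\mathbb C(x_1\circ g,x_1\circ g^2)\subset\mathbb C(x_1,x_2).$$
This is a closed subsystem of $g$, a contradiction.

Call *threads of level $r$* the curves $t\mapsto\gamma f^r(x+te_k)$, with $\gamma\in\Gamma$, $r\ge0$ and $x$ general. At a general point let $D_k\subset\mathbb P^2$ be the closure of the set of tangent directions $\xi$ of the threads of level 0 with index $k$. As $\Gamma$ is irreducible and the general $x_j\circ\gamma$ is full,
$$D_k\text{ is irreducible, contains }e_k,\text{ and lies in no line }\xi_j=0. \tag{13}$$
In particular $D_k$ is infinite. So infinitely many threads of any given level and index pass through a general point.

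**Step 2. Invariant spaces of polynomials.** We consider finite-dimensional spaces $W$ of rational functions up to a common factor, and write them as spaces of polynomials without common factor. A basis of $W$ defines a rational map $\psi_W$ to a projective space. The closure of its image is denoted by $V_W$. We say that

- $W$ is *admissible* if it is multi-affine and each $\gamma\in\Gamma$ maps it to itself up to a rational multiplier, so that $\Gamma$ acts projectively on $V_W$;
- $W$ is *stable* if $W\circ f^r$ is admissible for all $r\geq0$;
- $W$ *represents* $x_j$ if $x_j$ is a ratio of two of its elements.

An invariant space is admissible exactly when $\psi_W$ has degree at most 1 in $t$ on the threads of level 0. It is stable exactly when this holds on all threads.

On $Z$, the function $x_j$ is defined by a pencil without fixed component. As $Z$ is rational, its Picard group is discrete, so $\Gamma$ preserves the complete linear system containing this pencil. Let $W_j$ be the span of the translates of the pencil. *We claim that $W_j$ is stable.*

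The space $W=W_j\circ f^r$ is spanned by the pencils $L_\gamma$ of the functions $x_j\circ\gamma f^r$, and these have no fixed component on $Z$. An irreducible common factor of the polynomials of $L_\gamma$ must therefore vanish only outside the open set where $\mathbb C^3$ and $Z$ are isomorphic. This leaves finitely many candidates, independent of $\gamma$.

Since the $L_\gamma$ span $W$, each candidate divides $L_\gamma$ only for $\gamma$ in a proper closed set. Likewise, $L_\gamma$ has lower degree than $W$ in some variable only for $\gamma$ in a proper closed set. Choose $\gamma=g^n$ outside all these sets. Then $L_\gamma$ is spanned by the numerator and denominator, in lowest terms, of the homographic function $x_j\circ f^{mn+r}$. So $W$ is multi-affine, as claimed.

By (U), every admissible space representing $x_j$ contains $W_j$ as an invariant subspace. We write $\psi_j=\psi_{W_j}$.

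**Step 3. The possible images.** *If $W$ is admissible and $\dim V_W=3$, then $V_W$ is $\mathbb P^3$ or a smooth quadric in $\mathbb P^4$.*

Threads of level 0 are mapped to lines, so every component of the second fundamental form of $V_W$ vanishes on all $D_k$. In particular it is a combination of $\xi_1\xi_2,\xi_1\xi_3,\xi_2\xi_3$. A singular combination has the form $\xi_i\ell(\xi)$ with $\ell$ linear. By (13), $\ell$ then vanishes at $e_1,e_2,e_3$, so $\ell=0$.

If $V_W$ is swept out by planes, as a singular quadric is, all components are singular. They therefore vanish, and $V_W$ is linear. The assertion now follows from (S).

*If $\dim V_{W_j}<3$, then $V_{W_j}=\mathbb P^2$.* It is a surface, because $x_j$ and $x_j\circ\gamma$ are independent for general $\gamma$. The level curves of $x_j$ on it are lines, the images of the $x_k$-lines with $k\ne j$. This family of lines is not invariant, so it has infinitely many translates, and (S) applies.

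**Step 4. Two models.** Call an admissible space *flat* if it maps birationally onto $\mathbb P^3$ and represents all $x_j$. Call it *conformal* if it maps birationally onto a smooth quadric.

*Let $W$ be admissible with $\dim V_W=3$. Suppose that $\psi_W$ is birational or that $W$ represents some $x_j$. Then either $W$ is flat, or a conformal space exists, which is stable if $W$ is.*

On a general plane $x_k=\mathrm{const}$, $W$ restricts to a space of multi-affine polynomials in 2 variables, of dimension 4 or 3. So this plane is mapped birationally onto a smooth quadric surface, or birationally onto a plane, or onto a double plane branched along a smooth conic.

*First case: $\psi_W$ is not birational.* Then $W$ represents, say, $x_1$, so general fibres of $\psi_W$ lie in planes $x_1=\mathrm{const}$. These must be mapped onto double planes. Thus $V_W=\mathbb P^3$, and $\psi_W$ is a double cover obtained by adjoining $\sqrt\delta$. Here $\delta$ is a squarefree form of even degree whose zero set is invariant.

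On a general plane of the pencil defining $x_1$, Bertini's theorem shows that $\delta$ is reduced away from the axis $\ell=0$ of the pencil. So there $\delta=\ell^e\cdot(\text{conic})$, where $e$ is even and is the multiplicity of $\delta$ along the axis. If $e\ge2$, the axis is a component of the singular locus of $\delta=0$, hence invariant. Then $x_1$ is a closed subsystem of $g$, which is excluded. So $\deg\delta=2$.

The lift of $\psi_W$ to the quadric $Y_4^2=\delta$ is birational, $\Gamma$ acts projectively on this quadric, and degrees on threads are unchanged. By Step 3 this gives a conformal space.

*Second case: $\psi_W$ is birational onto $\mathbb P^3$, but $W$ is not flat.* Then some coordinate, say $x_3$, is defined on $\mathbb P^3$ by a pencil of quadrics. Its general member $\Sigma$ is smooth, and is ruled by the images of the $x_1$-lines and the $x_2$-lines.

Consider the threads of a given index and of level 0, or of any given level if $W$ is stable. Their images form an irreducible invariant family of lines, of dimension at least 3. Since $x_3$ has degree at most 1 on them, they meet the base curve of the pencil. The lines meeting an irreducible curve form an irreducible 3-dimensional family, which determines the curve. Our lines therefore meet an *invariant* component of the base curve.

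Let $R\subset\Sigma$ be the union of the invariant components. A general line of either ruling of $\Sigma$ meets $R$. It cannot meet $R$ twice, since every $x_3\circ\gamma$ would then be constant on it. Thus $R$ has bidegree $(1,1)$, so it is a conic.

The quadrics through $R$ form an invariant 5-dimensional space, which has degree at most 1 on lines meeting $R$. It defines a birational map, because it contains all multiples of the equation of the plane of $R$. By Step 3 it is conformal. This proves the assertion.

**Step 5. Normal form of a conformal space.** *After Möbius changes of the variables, a conformal space is $\langle1,x_1,x_2,x_3,q\rangle$.*

The smooth quadric $Q=V_W$ contains no plane. So the general level surfaces of each $x_k$ are smooth hyperplane sections, and $x_k$ is defined by the pencil of hyperplanes through a plane $\Pi_k$. These 3 planes are distinct.

On a general level surface of $x_1$, the two linear forms defining $x_2$ restrict to $h(x_3)$ and $x_2h(x_3)$. Hence $\Pi_2$ contains the line $h=0$ of that surface, possibly the line $x_3=\infty$. The conic $\Pi_2\cap Q$ contains at most 2 lines, so this line is common to infinitely many level surfaces and lies in $\Pi_1$.

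Thus $\Pi_1\cap\Pi_2$ is a line of $Q$. So is $\Pi_1\cap\Pi_3$, which belongs to the opposite ruling. By symmetry, the 3 lines $\Pi_i\cap\Pi_j$ lie in $Q$ and are distinct. They are coplanar in pairs but not all in one plane. So they pass through a point $p$ and span the tangent hyperplane $Y_0=0$ at $p$, which contains every $\Pi_k$.

After Möbius changes we therefore have $x_k=Y_k/Y_0$, where $Y_0,\dots,Y_3$ vanish at $p$. For a suitable $Y_4$, the equation of $Q$ is $Y_0Y_4=\tilde q(Y_1,Y_2,Y_3)$. The form $\tilde q$ is nondegenerate and multi-affine, so rescaling the variables turns it into $q$.

**Step 6. Classes II and I.** *Suppose that a stable conformal space exists.* View $f$ as a birational map of $Q$, given by forms of degree $d$ without fixed component. The lines of $Q$ form an irreducible 3-dimensional family. So a general line is the image of a thread of level 0, and it avoids the base locus of $f$. Stability gives $d=1$. By Step 5, $f$ belongs to class II.

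*Suppose that there is no stable conformal space, but there is a stable flat space $W$.* By Step 4, $W\circ f$ is also flat. We show that there is only one flat space. It follows that $W\circ f=W$, so $f$ belongs to class I.

At a general origin a flat space is given by (3) for some matrix $C$, and
$$P_j/P_0=x_j+x_j(Cx)_j+O(|x|^3).$$
A thread $\xi t+\eta t^2+\cdots$ of level 0 is mapped to a line. So the vector with components $\eta_j+\xi_j(C\xi)_j$ is a multiple of $\xi$.

Subtract the same condition for a second flat space, with matrix $C'$. By (13), the 3 components of $(C-C')\xi$ are equal for general $\xi\in D_k$, and hence also for $\xi=e_k$. So every column of $C-C'$ is constant. Its diagonal vanishes, so $C=C'$.

**Step 7. Three bilinear relations.** From now on assume that no stable space is flat or conformal. By Steps 3 and 4, each $\psi_j$ maps onto $\mathbb P^2$. There $x_j$ is the projection from a point $o_j$. This point is not fixed by $\Gamma$, so its orbit is infinite.

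Let $i\ne j$. Then $\psi_j$ and $x_i$ determine $x$ rationally, because a full $x_j\circ\gamma$ is Möbius in the third variable. So a general fibre of $\psi_j$ is an irreducible curve on which $x_i$ has degree 1. By invariance, each $x_i\circ\gamma$ also has degree 1 on it.

If the image of this fibre under $\psi_i$ has degree $d$, it therefore has multiplicity $d-1$ at each point $\gamma^{-1}o_i$. For $d\ge2$, general images would share $d^2+1$ points and so coincide, contradicting the dominance of $\psi_i$. Hence $d=1$.

The image of $(\psi_i,\psi_j)$ is thus an irreducible hypersurface of bidegree $(1,1)$:
$$\psi_i^TB_{ij}\psi_j=0,\qquad B_{ji}=B_{ij}^T. \tag{14}$$
The matrix $B_{ij}$ has rank 2 or 3. It is unique up to a factor, and so invariant up to a factor.

*We claim that each $B_{ij}$ has rank 3.* Suppose that $B_{12}$ has rank 2. Then (14) equates a ratio $u$ of elements of $W_1$ with a ratio of elements of $W_2$. In each of the two planes, $u$ is the projection from a fixed point, which is different from $o_1$, respectively $o_2$. The $x_k$-lines with $k\neq j$ are mapped by $\psi_j$ onto general lines through $o_j$, so $u$ is full.

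By (U), $W_1$ and $W_2$ share the invariant pencil of $u$, and so have the same multipliers. Thus $W_1+W_2$ is admissible. Step 4 provides a flat or conformal space $W$, which contains all the $W_j$.

We may take $W$ flat. Indeed, let $W=\langle1,x_1,x_2,x_3,q\rangle$ and $E=\langle1,x_1,x_2,x_3\rangle$. A pair $h,\ x_jh$ in $W$ has $h$ constant, so $W_j\supset\langle1,x_j\rangle$. Hence $W_0=W_1\cap W_2\cap W_3$ is invariant, contains 1, and has dimension at most 2. The point $[1]$ lies on the invariant dual quadric in $\mathbb P(W)$, whose tangent hyperplane there is $\mathbb P(E)$. There are two possibilities.

- If $[1]$ is fixed, $E$ is invariant.
- Otherwise $\mathbb P(W_0)$ is a line in the dual quadric, so $W_0\subset E$. Since $\langle 1,x_j\rangle$ is not invariant, $W_j=W_0+\langle x_j\rangle$. Hence $E=W_1+W_2+W_3$ is again invariant.

In either case $E$ is flat.

For flat $W$, the $\psi_j$ are the projections of $\mathbb P^3$ from 3 distinct points $p_j$. Suppose that $\psi_W$ maps a general thread of some level to a curve of degree $d\ge2$. Since each $W_j$ is stable, this curve is plane and has multiplicity $d-1$ at each $p_j$. Its plane also contains a general point, so the $p_j$ are collinear. Bézout's theorem gives $3(d-1)\le d$, which is false. So $W$ is stable, contrary to our assumption. This proves the claim.

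**Step 8. Reduction to orthogonality.** By (14), $\psi_3$ is proportional to the cross product $(B_{31}\psi_1)\times(B_{32}\psi_2)$. This product is not identically zero, since $\psi_1$ does not determine $\psi_2$.

On a general projective $x_3$-line, $\psi_1$ and $\psi_2$ parametrize linearly the lines through $o_1$ and $o_2$ labelled by $x_1$ and $x_2$. The cross product is quadratic there, while $\psi_3$ has degree 1. So it vanishes at some point. At that point the values $y,y'$ of $\psi_1,\psi_2$ satisfy
$$y'\parallel B_{32}^{-1}B_{31}y,\qquad y^TMy=0,\qquad\text{where } M=B_{12}B_{32}^{-1}B_{31}.$$
An invertible matrix of order 3 is not skew, so these pairs $(y,y')$ form a curve, on which $y$ and $y'$ determine each other. The pairs other than $(o_1,o_2)$ account for at most a one-dimensional set of values of $(x_1,x_2)$. So $(o_1,o_2)$ lies on this curve. By symmetry, for distinct $i,j,k$,
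$$B_{ki}o_i\parallel B_{kj}o_j,\qquad o_i^TB_{ij}o_j=0.$$

In the $k$-th plane the covector $B_{ki}o_i$ thus defines a line through $o_k$ which does not depend on $i$. By a Möbius change make it the line $x_k=\infty$. Write $\psi_k=(1,x_k,\tau_k)^T$, so that every $o_k$ is $o=(0,0,1)^T$. Then $B_{ji}o=a_{ij}\epsilon$, where $\epsilon=(1,0,0)^T$ and $a_{ij}\ne0$. The relations (14) become
$$a_{ij}\tau_i+a_{ji}\tau_j+h_{ij}(x_i,x_j)=0. \tag{15}$$
Here $h_{ij}$ is multi-affine, and it contains the monomial $x_ix_j$ because $B_{ij}$ is invertible.

The three $h_{ij}$ are therefore linearly independent. So the determinant $a_{12}a_{23}a_{31}+a_{21}a_{32}a_{13}$ of (15), as a linear system for the $\tau_k$, cannot vanish. That is,
$$\theta=\frac{a_{12}a_{23}a_{31}}{a_{21}a_{32}a_{13}}\ne-1.$$
Direct substitution gives
$$Mo=\frac{a_{13}a_{21}}{a_{23}}\,\epsilon,\qquad M^To=\frac{a_{12}a_{31}}{a_{32}}\,\epsilon=\theta Mo.$$

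As a bilinear form on the first plane, $M$ is invariant up to a factor. So $K=\ker(M^T-\theta M)$ is invariant. It contains $o$, which is not fixed, so $\dim K\ge2$. For $y,y'\in K$ we have
$$y'^TMy=\theta\,y^TMy'=\theta^2\,y'^TMy.$$
A nondegenerate form in dimension 3 cannot vanish identically on a subspace of dimension 2. Hence $\theta^2=1$, and so $\theta=1$. The skew matrix $M^T-M$ then has rank at most 1, so it vanishes and $M$ is symmetric.

Replace $\psi_2$ by $M^{-1}B_{12}\psi_2$ and $\psi_3$ by $M^{-1}B_{13}\psi_3$. All three relations (14) become $\psi_i^TM\psi_j=0$, and all three centres are the same isotropic point $o$. Choose a basis in which $o=(0,0,1)^T$ and $M$ is the form used in class III. After Möbius changes of the variables, $\psi_j=v_j$.

**Step 9. Class III.** At a general point normalize $v_1,v_2,v_3$ to an orthonormal basis $\mathbf n_1,\mathbf n_2,\mathbf n_3$. Since each $W_i$ is stable, along any thread through this point $v_i$ is proportional to $\mathbf n_i+t\sum_jw_{ij}\mathbf n_j$. Orthogonality gives, for distinct $i,j,k$,
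$$w_{ij}=-w_{ji},\qquad(w_{ii}-w_{jj})\,w_{ij}=w_{ik}w_{jk}.$$

The numbers $(\omega_1,\omega_2,\omega_3)=(w_{23},w_{31},w_{12})$ are linear coordinates of the tangent vector. Multiply $(w_{11}-w_{22})\omega_3=-\omega_1\omega_2$ by $\omega_1\omega_2$ and sum cyclically. We find that the tangent direction of every thread satisfies
$$\omega_1^2\omega_2^2+\omega_2^2\omega_3^2+\omega_3^2\omega_1^2=0. \tag{16}$$

This quartic is irreducible, being the image of a smooth conic under $\omega_j\mapsto1/\omega_j$. Its singular points are the 3 coordinate points, which are the directions of the fibres of the $\psi_j$. The sets $D_1$ and $df(D_1)$ are infinite and lie on the quartics at their respective base points, so they coincide with those quartics. Hence $df$ permutes the 3 singular directions.

It follows that $\psi_j\circ f=H_j\circ\psi_{\sigma(j)}$, for a permutation $\sigma$ and dominant rational maps $H_j$ of the plane. Choose a point of the infinite orbit of $o$ which is not a base point of $H_j$. A general line through it avoids the base points and is the image of a thread of level 0. By stability $H_j$ has degree 1 on this line, so $H_j$ is projective.

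The uniqueness of (14) makes $H_i^TMH_j$ proportional to $M$ whenever $i\ne j$. So all $H_j$ are proportional to one matrix $A$, which preserves $M$ up to a factor. This is (11), and Theorem 2 is proved. ∎

Isochronous systems do not satisfy the hypothesis of Theorem 2, because the identity has closed subsystems. The following finite version applies also to systems of long period.

**Corollary.** *There is an absolute constant $n_0$ with the following property. Every system of 3 recursions whose first $n_0$ iterates are homographic and have no closed subsystem belongs to class I, II or III.*

*Proof.* Let $T_n\subset\mathbb C^{48}$ be the set of coefficients of the systems (5) which satisfy these conditions for the first $n$ iterates but belong to none of the 3 classes. By Chevalley's theorem $T_n$ is constructible. These sets decrease, and by Theorem 2 their intersection is empty. Over $\mathbb C$, a decreasing sequence of nonempty constructible sets has nonempty intersection. So some $T_{n_0}$ is empty. ∎

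## Conclusions and outlook

For a system with full components, in any number of variables, formulas (7) and (8) decide whether it is solvable by the change of variables of [1]. When it is, they also supply its solution. If some component is not full, the constraints remain sufficient, but they are necessary only for a suitable representation, which need not be in lowest terms.

In 3 variables, and in the absence of closed subsystems, homographic dependence on the initial data by itself forces one of the explicit solutions (2), (10) or (12).

Some questions remain open. Our argument gives no numerical value for $n_0$, and we have not classified systems with closed subsystems. The analogue of Theorem 2 for $N\ge4$ will have to include the matrix Riccati recursions, whose iterates are also homographic.

## References

[1] F. Calogero, *Interesting system of 3 first-order recursions*, arXiv:2409.05074.

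[2] F. Calogero, *Systems of several first-order quadratic recursions whose evolution is easily ascertainable*, arXiv:2411.07682.

[3] F. Briscese, F. Calogero, F. Payandeh, *A system of 2 nonlinearly coupled ODEs which is explicitly solvable and possibly isochronous provided its coefficients are suitably restricted*, arXiv:2505.24370.

[4] B. Grammaticos, A. Ramani, P. Winternitz, *Discretizing families of linearizable equations*, Phys. Lett. A 245 (1998), 382–388.

[5] A. Guillot, *Sur les équations d'Halphen et les actions de $SL_2(\mathbf C)$*, Publ. Math. IHÉS 105 (2007), 221–294.

[6] L. Busé, P. González-Mazón, J. Schicho, *Tri-linear birational maps in dimension three*, arXiv:2203.00656.

[7] R. Hartley, F. Schaffalitzky, *Reconstruction from projections using Grassmann tensors*, Int. J. Comput. Vis. 83 (2009), 274–293.

[8] A. Weil, *On algebraic groups of transformations*, Amer. J. Math. 77 (1955), 355–391. For the form used here see S. Cantat, J. Déserti, J. Xie, *Three chapters on Cremona groups*, arXiv:2007.13841, and the references there.

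[9] E. Rogora, *Varieties with many lines*, Manuscripta Math. 82 (1994), 207–226.
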